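\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Vir}{{\rm Vir}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\eop}{\hfill$\Box$\par}
\newcommand{\sect}[1]{\par\bigskip\centerline{\bf #1}\par\nobreak\medskip}
\newcommand{\refer}{\par\noindent\hangindent4ex\hangafter1 }
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{A SHORT CLASSIFICATION OF THE MODULES OF THE INTERMEDIATE}
\centerline{SERIES OVER GENERALIZED VIRASORO ALGEBRAS}

\sect{\S 1. Introduction}

The Virasoro modules with one-dimensional weight spaces were determined by Kaplansky [K] and by Kaplansky and Santharoubane [KS]; see also [MP]. Su [S] extended their result to the algebras $\Vir[M]$ indexed by a subgroup $M$ of finite rank in an algebraically closed field. Su and Zhao [SZ, Theorem 4.6] then treated an arbitrary subgroup of an arbitrary field of characteristic $0$. Their proof takes the classifications in rank one and in finite rank as known, descends from the algebraic closure, and glues bases along a maximal subgroup. Later, Billig and Futorny [BF1] found a conceptual approach to the simple cuspidal modules when $M\subset\mathbb C$ is finitely generated. It also takes the rank one theory as known, and it uses covering modules and a Lie algebra of jets.

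In this paper we prove the theorem of Su and Zhao directly from the commutation relations. No classification theorem is assumed, not even for the ordinary Virasoro algebra, and the only result quoted is the Poincar\'e--Birkhoff--Witt theorem. There is no extension of the field and no induction on the rank.

Section 2 contains the definitions. In Section 3 we show that all the exceptional modules come from one linear equation at the weight $0$, so that this weight can be ignored afterwards. Section 4 deals with $M=\Z$. There a single identity between polynomials of degree $6$ determines the module on a half-line of weights, and the half-line determines all nonzero weights. In Section 5 we compare two cosets of $\Z$ and obtain the classification for all $M$, see Theorem 5.3. The application to superalgebras made in [SZ, \S5] is not discussed here.

Several ideas are borrowed. Computing with $L_{\pm1},L_{\pm2}$ and with polynomials in the weight goes back to [K] and [KS]. Claim 3 in Section 4 uses the classical principle that a simple weight module is determined by the action of the centralizer of the Cartan subalgebra on one weight space, cf.\ [L]. The idea of passing from $\Z$ to $M$ through finite differences of $L_{s-j}L_j$, the ``differentiators'', is due to Billig and Futorny [BF1], [BF2]. Lemma 5.1 is a sharp form, for multiplicity one, of a proposition in [BF1, \S4]. Lemma 5.2 is an easy instance of the problem of invariant bilinear operators between tensor density modules, which is solved in general in [IM].

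\sect{\S 2. Generalized Virasoro algebras and their modules}

Throughout, $\F$ is a field of characteristic $0$ and $M\ne0$ is an additive subgroup of $\F$. The Lie algebra $\Vir[M]$ has basis $\{L_\mu,c\mid\mu\in M\}$, where $c$ is central and
$$[L_\mu,L_\nu]=(\nu-\mu)L_{\mu+\nu}+\tfrac1{12}(\mu^3-\mu)\delta_{\mu+\nu,0}\,c.$$

\noindent{\bf Definition 2.1}. A {\it module of the intermediate series} is an indecomposable $\Vir[M]$-module $V=\bigoplus_{p\in\F}V_p$, where $V_p=\{v\in V\mid L_0v=pv\}$, such that $\dim V_p\le1$ for all $p$.

The standard examples, for $a,b\in\F$, have basis $\{v_\nu\mid\nu\in M\}$, with $c$ acting as $0$ and
$$\begin{array}{lll}
A_{a,b}(M):&L_\mu v_\nu=(a+\nu+\mu b)v_{\mu+\nu};&\\[2pt]
A_a(M):&L_\mu v_\nu=(\nu+\mu)v_{\mu+\nu}\ \ (\nu\ne0),&L_\mu v_0=\mu(\mu+a)v_\mu;\\[2pt]
B_a(M):&L_\mu v_\nu=\nu v_{\mu+\nu}\ \ (\nu\ne-\mu),&L_\mu v_{-\mu}=-\mu(\mu+a)v_0.
\end{array}\eqno(2.1)$$
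We put $A'_{0,0}(M)=A_{0,0}(M)/\F v_0$.

Call a weight module $V$ {\it thin} if all $\dim V_p\le 1$, the weights lie in one coset $\G=a+M$, and $c$ acts as a scalar, also written $c$. A module of the intermediate series is thin, since it is the direct sum of its parts belonging to the cosets of $M$ and to the eigenvalues of $c$.

For $0\ne x\in M$, the elements
$$L'_\mu=x^{-1}L_{x\mu}-\tfrac1{24}(x-x^{-1})\delta_{\mu,0}\,c,\qquad c'=xc\eqno(2.2)$$
satisfy the relations of $\Vir[x^{-1}M]$. This identification preserves thinness. It also preserves each family in (2.1), replacing $a$ by $a/x$ and keeping $b$. Hence {\it we assume from now on that $1\in M$}.

Let $V$ be thin. From here on we index basis vectors by their weights. Choose $v_p$ spanning $V_p$ for each $p\in\G$, and write
$$L_{p-q}v_q=f(p,q)v_p,$$
with $f(p,q)=0$ if $V_p=0$ or $V_q=0$. The commutation relations give
$$f(p,q)f(q,r)-f(p,q')f(q',r)=(q-q')f(p,r)\quad\mbox{if }\ q+q'=p+r,\eqno(2.3)$$
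provided that $p\ne r$ or $c=0$. They also give, if $V_p\ne0$,
$$f(p,p+\mu)f(p+\mu,p)-f(p,p-\mu)f(p-\mu,p)=2\mu p-\tfrac1{12}(\mu^3-\mu)c.\eqno(2.4)$$
For the module $A_{a,b}(M)$, the function $f$ is
$$\alpha_b(p,q)=bp+(1-b)q,$$
and $\alpha_b$ satisfies (2.3) as a polynomial identity. For a set $C\subset\F$ we write $C^*=C\setminus\{0\}$.

\noindent{\bf Definition 2.2}. Let $b\in\F$, $b\ne1$. A thin module $V$ is {\it of type $b$} if $c=0$, $V_p\ne0$ for all $p\in\G^*$, and $f=\alpha_b$ on $\G^*\times\G^*$ for some choice of basis.

We shall often use the fact that a rational function is zero if it vanishes on a product of infinite sets, outside finitely many hyperplanes.

\sect{\S 3. The weight zero}

\noindent{\bf Lemma 3.1}. {\it Let $V$ be of type $b$.

(i) $V$ is isomorphic to a module in (2.1), to $A'_{0,0}(M)$, or to the direct sum of $A'_{0,0}(M)$ and the trivial module.

(ii) For all $p,r\in\G$, the function $q\mapsto f(p,q)f(q,r)$ on $\G$ is a polynomial of degree $\le2$.}

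\noindent{\it Proof}. If $0\notin\G$, then $V\simeq A_{a,b}(M)$ and both statements are clear. Let $\G=M$. Comparing (2.3) for $f$ and for $\alpha_b$ at $q=0$, we get
$$f(p,0)f(0,r)=b(1-b)pr\qquad\mbox{if }\ p,\ r,\ p+r\ne0.\eqno(3.1)$$

{\it Case 1:} $b\ne0$. By (3.1), $V_0\ne0$, and $f(p,0)/bp$ and $f(0,r)/(1-b)r$ are mutually inverse constants. After rescaling $v_0$ we have $f=\alpha_b$ everywhere. This gives (i) and (ii).

{\it Case 2:} $b=0$. Define $\varphi(x)=f(x,0)$ and $\psi(x)=f(0,x)/x$ on $M^*$. By (2.3) with $r=0$, respectively $p=0$, both functions solve the equation
$$x\varphi(x)-y\varphi(y)=(x-y)\varphi(x+y)\qquad(x,\ y,\ x+y\ne0).$$
Apply it to the pairs $(x,1)$ and $(x+1,-1)$, and eliminate $\varphi(x+1)$. The result is
$$2\varphi(x)=(1+x)\varphi(1)+(1-x)\varphi(-1),$$
which holds trivially for $x=-1$ as well. So $\varphi$ and $\psi$ are polynomials of degree $\le1$, and by (3.1) one of them is zero.

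Suppose $\varphi=0$. If also $\psi=0$, then $V$ is $A'_{0,0}(M)$ or $A'_{0,0}(M)\oplus\F v_0$. Otherwise we rescale $v_0$ so that $\psi(x)=1$ or $\psi(x)=a'-x$ with $a'\in\F$, and $V$ is $A_{0,0}(M)$ or $B_{a'}(M)$. In each case $f(p,q)f(q,r)$ equals $rq$ if $p\ne0$, and $rq\psi(q)$ if $p=0$. Thus (ii) holds.

Suppose $\varphi\ne0$. Rescale $v_0$ so that $\varphi(x)=1$ or $\varphi(x)=x+a'$, and replace $v_p$ by $v_p/p$ for $p\ne0$. Then $f(p,q)=p$ for $q\ne0$, and $f(p,0)=p\varphi(p)$. So $V$ is $A_{0,1}(M)$ or $A_{a'}(M)$. Now $f(p,q)f(q,r)$ equals $pq$ if $r\ne0$, and $pq\varphi(q)$ if $r=0$. This proves (ii), which does not depend on the basis.\eop

\sect{\S 4. Modules over the Virasoro algebra}

\noindent{\bf Theorem 4.1}. {\it A thin $\Vir[\Z]$-module $V$ having a nonzero weight is of type $b$ for some $b\in\F$.}

\noindent{\it Proof}. For $\la\in\G$, consider the following products, which do not depend on the basis:
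\begin{align*}
P(\la)&=f(\la,\la+1)f(\la+1,\la),\\
Q(\la)&=f(\la-1,\la+1)f(\la+1,\la-1),\\
S(\la)&=f(\la-1,\la)f(\la,\la+1)f(\la+1,\la-1),\\
T(\la)&=f(\la,\la-1)f(\la+1,\la)f(\la-1,\la+1).
\end{align*}
Thus $S$ and $T$ go around the triangle $\la-1,\la,\la+1$ in opposite directions, and
$$S(\la)T(\la)=P(\la-1)P(\la)Q(\la).\eqno(4.1)$$
If $V_\la\ne0$, then (2.4) gives
$$P(\la)-P(\la-1)=2\la,\qquad Q(\la+1)-Q(\la-1)=4\la-c/2.\eqno(4.2)$$
Take $q=\la+1$, $q'=\la-2$ and $\{p,r\}=\{\la-1,\la\}$ in (2.3), and multiply by $f(r,p)$. The two choices of $(p,r)$ give, for all $\la\in\G$,
$$S(\la)-S(\la-1)=3P(\la-1)=T(\la)-T(\la-1).\eqno(4.3)$$

{\bf Claim 1}. {\it Every nonzero weight lies in an infinite string of consecutive weights.}

Suppose that $\la_0,\la_0+1,\dots,\la_1$ are weights and that $\la_0-1$ and $\la_1+1$ are not. Then $P(\la_0-1)=P(\la_1)=0$. Summing (4.2) over the string, we get $\la_0=-\la_1$. So these weights are rational, and
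$$P(\la)=\la(\la+1)-\la_1(\la_1+1)<0\qquad(\la_0\le\la<\la_1).$$
But $S(\la_0)=S(\la_1)=0$, so by (4.3) these values of $P$ have sum $0$. Hence $\la_0=\la_1=0$, and Claim 1 follows.

Using (2.2) with $x=-1$ if necessary, we may now assume that all elements of a half-line $I=\{\la_0,\la_0+1,\la_0+2,\dots\}$ are weights. We are free to remove an initial segment of $I$.

{\bf Claim 2}. {\it We have $c=0$. There is $b\ne1$ such that $f=\alpha_b$ on $I\times I$, after shrinking $I$ and rescaling the basis.}

Solving (4.2) and (4.3) on $I$, we find
$$\begin{array}{ll}
P(\la)=\la^2+\la+\beta,&\quad Q(\la)=\la^2-c\la/4+\gamma,\\[2pt]
S(\la)=\la^3+(3\beta-1)\la+\sigma,&\quad T(\la)=\la^3+(3\beta-1)\la+\tau.
\end{array}$$
Here $\beta,\sigma,\tau\in\F$ are constants, and $\gamma$ depends only on the parity of $\la-\la_0$. For either parity, (4.1) becomes the polynomial identity
\begin{multline*}
\bigl(\la^3+(3\beta-1)\la+\sigma\bigr)\bigl(\la^3+(3\beta-1)\la+\tau\bigr)\\
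=\bigl(\la^4+(2\beta-1)\la^2+\beta^2\bigr)\bigl(\la^2-c\la/4+\gamma\bigr).
\end{multline*}
The coefficients of $\la^5,\la^4,\la^3,\la^0$ give in turn
$$c=0,\qquad\gamma=4\beta-1,\qquad\tau=-\sigma,\qquad\sigma^2=\beta^2(1-4\beta).$$
Put $b=0$ if $\beta=0$, and $b=(1-\sigma/\beta)/2$ otherwise. Then $b\in\F$, $b\ne1$, $\beta=b(1-b)$ and $\sigma=\beta(1-2b)$. Therefore
$$\begin{array}{l}
P(\la)=(\la+1-b)(\la+b),\\[2pt]
S(\la)=(\la-b)(\la+1-b)(\la-1+2b),\\[2pt]
T(\la)=(\la-1+b)(\la+b)(\la+1-2b),
\end{array}$$
which are exactly the products formed from $\alpha_b$.

Shrink $I$ so that it contains neither $0$ nor a zero of $P$. Rescale the basis so that $f(\la+1,\la)=\alpha_b(\la+1,\la)$ for $\la\in I$. The values of $P$, $S$ and $T$ then show that $f(p,r)=\alpha_b(p,r)$ for $p,r\in I$ with $|p-r|\le2$. If $|p-r|\ge3$, use (2.3) with $q\ne q'$ strictly between $p$ and $r$, and induct on $|p-r|$. This proves Claim 2.

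{\bf Claim 3}. {\it $V$ is of type $b$.}

Let $\{w_p\mid p\in\G\}$ be the basis of $A_{a,b}(\Z)$ with coefficients $\alpha_b$. Put $v=v_{\la_0}$ and $w=w_{\la_0}$, where $\la_0$ is the first element of $I$. Grade the enveloping algebra $U$ by $\deg L_n=n$ and $\deg c=0$. By the Poincar\'e--Birkhoff--Witt theorem, $U_0$ is spanned by the monomials
$$L_{n_1}\cdots L_{n_k}c^m,\qquad n_1\le\dots\le n_k,\quad n_1+\dots+n_k=0.$$
All the sums $n_j+\dots+n_k$ are $\ge0$, so such a monomial, applied to $v$ or $w$, passes only through weights in $I$. By Claim 2, {\it every element of $U_0$ multiplies $v$ and $w$ by the same scalar}.

Let $p\in\G^*$. Since $p$ and $\la_0$ are nonzero, the product
$$\alpha_b(p,t)\,\alpha_b(t,\la_0)\,\alpha_b(\la_0,t)\,\alpha_b(t,p)$$
is a nonzero polynomial in $t$. Choose $t\in\G$ at which it does not vanish. Then suitable multiples $X_p$ of $L_{p-t}L_{t-\la_0}$ and $Y_p$ of $L_{\la_0-t}L_{t-p}$ satisfy $X_pw=w_p$ and $Y_pw_p=w$. Since $Y_pX_p\in U_0$ fixes $w$, it fixes $v$. So $X_pv\ne0$, and we take $v_p=X_pv$ as the new basis vector of $V_p$.

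For $p,q\in\G^*$, the element $Y_pL_{p-q}X_q\in U_0$ multiplies $v$ by $f(p,q)$ and $w$ by $\alpha_b(p,q)$. Hence $f(p,q)=\alpha_b(p,q)$.\eop

\sect{\S 5. Modules of the intermediate series}

We return to an arbitrary $M$ containing $1$. Let $V$ be a thin $\Vir[M]$-module having a nonzero weight. For each coset $C$ of $\Z$ in $\G$, the space $V(C)=\bigoplus_{p\in C}V_p$ is a thin $\Vir[\Z]$-module. Call $C$ {\it full} if $V(C)$ has a nonzero weight. By Theorem 4.1, $c=0$, and for each full $C$ the module $V(C)$ is of some type $b_C\ne1$. We fix $b_C$ and a corresponding basis of $V(C)$. If $C$ is not full, then $\Vir[\Z]$ acts on $V(C)$ as zero.

\noindent{\bf Lemma 5.1}. {\it For $p,r\in\G$, the function $q\mapsto f(p,q)f(q,r)$ is a polynomial of degree $\le2$ on each of the cosets $r+\Z$ and $p+\Z$.}

\noindent{\it Proof}. Call a map $\Z\to{\rm End}\,V$ {\it quadratic} if its third difference vanishes. Let $s=p-r$ and $E(j)=L_{s-j}L_j\in{\rm End}\,V$ for $j\in\Z$. It is enough to show that $E$ is quadratic. This is the statement for $r+\Z$, and (2.3) then gives it for $p+\Z$.

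For $i,j\in\Z$, expanding the commutator shows that
\begin{align*}
\Phi(i,j)&:=(2i+j-s)E(j)+(i+2j-s)E(i)\\
&\phantom{:}=[L_{s-i-j},L_iL_j]-(i+2j-s)(s-2i)L_s.
\end{align*}
By Lemma 3.1(ii), applied to the modules $V(C)$, the operator $L_iL_j$ is quadratic along every line $i+j=N$. So the same is true of $\Phi$, and hence of its partial differences. Now
$$\Delta_i\Delta_j^2\Phi(i,j)=2\Delta^2E(j),$$
because $\Delta_j^2$ kills the second summand of $\Phi$. Thus $\Delta^2E$ is quadratic, that is, $E(j)=\sum_{k=0}^4E_kj^k$ with $E_k\in{\rm End}\,V$. The coefficient of $j^4$ in
$$\Phi(N-j,j)=(2N-s-j)E(j)+(N-s+j)E(N-j)$$
is $-(N+2s)E_4-2E_3$. It vanishes for every $N\in\Z$, so $E_4=E_3=0$.\eop

\noindent{\bf Lemma 5.2}. {\it Let $C$ and $D$ be full cosets, and put $b=b_C$, $b'=b_D$. Suppose that $f$ is not identically zero on $D^*\times C^*$. Then $d=1+b'-b$ is an integer and $d\le1$. If $d=1$, then $f$ is a constant multiple of $\alpha_b$ on $D^*\times C^*$.}

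\noindent{\it Proof}. Let $p\in D^*$ and $r\in C^*$. By Lemma 5.1, the functions
$$f(p,q)\bigl(bq+(1-b)r\bigr)\ \ (q\in C^*),\qquad\bigl(b'p+(1-b')q\bigr)f(q,r)\ \ (q\in D^*)$$
are polynomials of degree $\le2$ in $q$. Combine two values of $r$ in the first and two values of $p$ in the second. Since $b,b'\ne1$, we see that $f(p,q)$ and $qf(q,r)$ are polynomials of degree $\le2$ in $q$. By interpolation, $f$ is given on $D^*\times C^*$ by a nonzero Laurent polynomial
$$h(p,r)=\sum_{i=-1}^{1}\sum_{j=0}^{2}h_{i,j}\,p^ir^j.$$
Now (2.3), with $q=r+n$ and $q'=p-n$ for $n\in\Z$, yields the identity
$$(r+bn)\,h(p,r+n)-\bigl(p-(1-b')n\bigr)h(p-n,r)=(r-p+2n)\,h(p,r)\eqno(5.1)$$
of rational functions in $p,r,n$. We expand it at $n=0$ and at $n=\infty$.

The derivative at $n=0$ is $(p\partial_p+r\partial_r)h=(1+b'-b)h$. So $h$ is homogeneous of degree $d$, and $d$ is an integer $\le3$. At $n=\infty$, the coefficients of $n^3$ and $n^2$ give
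$$bh_{i,2}=0\ \mbox{ for all }i,\qquad\sum_i(h_{i,2}\,r+bh_{i,1})p^i=(1-b')\sum_jh_{1,j}\,r^j.\eqno(5.2)$$
The right side of the last equation does not involve $p$. Hence $h_{1,2}=h_{-1,2}=bh_{1,1}=0$, and in particular $d\ne3$.

If $d=2$, then $b=b'-1\ne0$. So $h_{0,2}=h_{1,1}=0$ and $h=0$, a contradiction.

If $d=1$, then $b'=b$ and $h=h_{1,0}\,p+h_{0,1}\,r$. By (5.2), $bh_{0,1}=(1-b)h_{1,0}$. Thus $h$ is a multiple of $\alpha_b$.\eop

We can now prove [SZ, Theorem 4.6].

\noindent{\bf Theorem 5.3}. {\it Let $\F$ be any field of characteristic $0$ and $M$ any nonzero additive subgroup of $\F$. Every module of the intermediate series over $\Vir[M]$ is isomorphic to $A_{a,b}(M)$, $A_a(M)$ or $B_a(M)$ for some $a,b\in\F$, or to a nonzero subquotient of one of them.}

\noindent{\it Proof}. By Section 2, we may assume that $1\in M$, and the given module $V$ is thin. If $V=V_0$, then all $L_\mu$ act as zero, and so does $c$ by (2.4) with $\mu=2$. Then $V$ is the trivial submodule of $A_{0,0}(M)$. Otherwise, fix a full coset $C$ and put $b=b_C$.

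{\bf Claim 1}. {\it Every coset $D$ of $\Z$ in $\G$ is full, and $b_D=b$.}

Put $\Pi(p,q)=f(p,q)f(q,p)$. Suppose first that $\Pi$ is not identically zero on $C^*\times D^*$. Then $D$ is full, and Lemma 5.2 applies in both directions. The integers $1+b_D-b$ and $1+b-b_D$ are $\le1$ and have sum $2$. So $b_D=b$, and $\Pi$ is a multiple of $\alpha_b(p,q)\alpha_b(q,p)$ on $C^*\times D^*$. It follows that for {\it every} coset $D$, the function $\Pi$ is given on $C^*\times D^*$ by a symmetric polynomial, possibly zero.

Suppose now that $\Pi=0$ on $C^*\times D^*$, and let $D_1$ be the coset $2C-D$. For $p\in C^*$ and $q\in D_1^*$ with $q\ne2p$, we have $2p-q\in D^*$, so (2.4) gives
$$\Pi(p,q)=\Pi(p,q)-\Pi(p,2p-q)=2p(q-p).$$
This polynomial is not symmetric, a contradiction. Claim 1 follows.

{\bf Claim 2}. {\it $V$ is of type $b$.}

By Claim 1 and Lemma 5.2, for any two cosets $C_i,C_j$ there is a constant $\kappa_{ij}=\kappa(C_i,C_j)$ such that $f=\kappa_{ij}\alpha_b$ on $C_i^*\times C_j^*$. Moreover $\kappa_{ii}=1$. Given $C_1,C_2,C_3$, let $C_4=C_1+C_3-C_2$. Taking $p\in C_1$, $q\in C_2$, $r\in C_3$ and $q'=p+r-q$ in (2.3), we get
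$$\kappa_{12}\kappa_{23}\,\alpha_b(p,q)\alpha_b(q,r)-\kappa_{14}\kappa_{43}\,\alpha_b(p,q')\alpha_b(q',r)=\kappa_{13}(q-q')\alpha_b(p,r)$$
as a polynomial identity in $p,q,r$. Setting $p=q=r=1$ gives $\kappa_{12}\kappa_{23}=\kappa_{14}\kappa_{43}$. Since $\alpha_b$ satisfies (2.3), it then follows that
$$\kappa_{12}\kappa_{23}=\kappa_{13}.$$
In particular all the constants are nonzero. Replace $v_p$ by $\kappa(p+\Z,C)v_p$ for $p\in\G^*$. Then $f=\alpha_b$ on $\G^*\times\G^*$, which is Claim 2.

The theorem now follows from Lemma 3.1(i), in which the direct sum is excluded because $V$ is indecomposable.\eop

\sect{References}
\small
\refer [BF1] Y. Billig and V. Futorny, Classification of simple cuspidal modules for solenoidal Lie algebras, arXiv:1306.5478.
\refer [BF2] Y. Billig and V. Futorny, Classification of simple $W_n$-modules with finite-dimensional weight spaces, arXiv:1304.5458.
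\refer [IM] K. Iohara and O. Mathieu, A global version of Grozman's theorem, arXiv:1204.0695.
\refer [K] I. Kaplansky, The Virasoro algebra, {\it Comm. Math. Phys.} {\bf 86} (1982), 49--54.
\refer [KS] I. Kaplansky and L. J. Santharoubane, Harish-Chandra modules over the Virasoro algebra, in {\it Infinite-dimensional groups with applications}, Math. Sci. Res. Inst. Publ. {\bf 4}, Springer, 1985, 217--231.
\refer [L] F. W. Lemire, Irreducible representations of a simple Lie algebra admitting a one-dimensional weight space, {\it Proc. Amer. Math. Soc.} {\bf 19} (1968), 1161--1164.
\refer [MP] C. Martin and A. Piard, Indecomposable modules over the Virasoro Lie algebra and a conjecture of V. Kac, {\it Comm. Math. Phys.} {\bf 137} (1991), 109--132.
\refer [S] Y. Su, Harish-Chandra modules of the intermediate series over the high rank Virasoro algebras and high rank super-Virasoro algebras, {\it J. Math. Phys.} {\bf 35} (1994), 2013--2023.
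\refer [SZ] Y. Su and K. Zhao, Generalized Virasoro and super-Virasoro algebras and modules of the intermediate series, {\it J. Algebra} {\bf 252} (2002), 1--19; arXiv:math/0304036.

\end{document}
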